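\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
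\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Diffusive transport for a class of dissipative\\ quantum spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study quantum spins on a lattice, driven by on-site dephasing and by a finite-range Hamiltonian that conserves the magnetization, such as that of the XXZ model. We prove that spin transport is \textit{diffusive} in every dimension, for every interaction strength and every positive dephasing rate: the dynamical structure factor converges to that of a heat equation with a positive definite diffusion matrix. We also show that the spectral gap on a torus of side $L$ is at least of order $L^{-2}$, and that adiabatic elimination holds for correlation functions at every order, uniformly in volume and time. The proofs rest on a change of variable obtained by averaging along the periodic flow that the dephasing generates in imaginary time. It makes the generator coercive, and a micro-macro decomposition then identifies the limit.
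\end{abstract}

\section{Introduction}

This paper deals with master equations of the form
\begin{equation}\label{eq:master}
\dot f=\cL f:=i[H,f]+\frac{\gamma}{2}\sum_{x\in\T_L}(Z_xfZ_x-f),
\end{equation}
where $f$ is an observable of a system of spins $1/2$ on the torus $\T_L=(\Z/L\Z)^d$. Here $X_x,Y_x,Z_x$ are the Pauli matrices at the site $x$ and $\gamma>0$ is the dephasing rate. The Hamiltonian $H$ is translation invariant, has finite range and conserves the magnetization $\sum_xZ_x$. The main example is the XXZ model
\begin{equation}\label{eq:xxz}
H=J\sum_{\{x,y\}}\big(X_xX_y+Y_xY_y+\Delta Z_xZ_y\big),
\end{equation}
where the sum runs over pairs of nearest neighbours. We usually write the generator as
\[
\cL=\cA-\gamma\Lambda,\qquad \cA=i[H,\cdot\,].
\]
The operator $\Lambda$ counts the factors $X$ and $Y$ in a product of Pauli matrices, so its eigenvalues are non-negative integers.

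Equation~\eqref{eq:master} is a basic model of transport in noisy quantum lattices (see the review~\cite{BHK}). Any positive amount of dephasing is expected to make the magnetization diffuse, even when $H$ alone would transport it ballistically. This is established for a single particle~\cite{EG,FS} and for the chain with $\Delta=0$, where the equations for two-point functions close~\cite{Z1,MEP}. With interactions, the evidence for diffusion and for a spectral gap of order $L^{-2}$ is numerical or perturbative~\cite{Z2,CB,Z3}. Lower bounds on diffusion coefficients of some open chains are given in~\cite{AD}, but to our knowledge the diffusive limit itself has remained open. The difficulty is that $\Lambda$ vanishes on every function of the $Z_x$. These functions relax only through the coupling $\cA$, whose norm grows like the volume.

One usual approach is \textit{adiabatic elimination}. For large $\gamma$, the off-diagonal part of $f$ is eliminated and a classical exclusion process remains~\cite{CB,LG}. The expansion can be pushed to any order~\cite{K}, also directly in the thermodynamic limit~\cite{LS}. However, the error bounds we know of, such as~\cite{BFN}, require $\gamma$ to dominate the norm of $\cA$. One must then let $\gamma\to\infty$ before $L\to\infty$, as in the recent work~\cite{KHN}. Another approach is \textit{hypocoercivity}~\cite{Vi,DMS}, adapted to Lindblad equations in~\cite{FLT}. It applies to every $\gamma$, but its general estimates again involve extensive norms.

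We prove three results, all uniform in the volume. Let $C_L(k,t)$ be the time correlation of the Fourier mode $k$ of the magnetization in a stationary product state. We assume only that $H$ can exchange any two opposite neighbouring spins. The main result, Theorem~\ref{thm:diffusion}, is that for \textit{every} $\gamma>0$ there is a real positive definite matrix $D$ such that
\begin{equation}\label{eq:main}
\sup_{t\geq0}\big|C_L(k,t)-e^{-t\,k\cdot Dk}\big|\longrightarrow0
\quad\text{as }k\to0,\text{ uniformly in }L.
\end{equation}
Second, the nonzero eigenvalues of $\cL$ have real part at most $-c\gamma(1+\gamma^2)^{-1}L^{-2}$ (Corollary~\ref{cor:gap}). Third, for large $\gamma$, adiabatic elimination of order $n$ reproduces correlation functions up to $O(\gamma^{-n})$ at all times (Theorem~\ref{thm:elimination}).

The method comes from the work of Chartier, Lemou and Tr\'emant~\cite{CLT} on stiff equations $\dot u=-\Lambda u/\eps+f(u)$, where $\Lambda$ has integer eigenvalues. They observe that the fast flow is periodic in imaginary time. Averaging along it gives a change of variable for the dissipative problem, and then a micro-macro decomposition of the solution. For~\eqref{eq:master}, with $\eps=1/\gamma$, their first change of variable is $\mathrm{id}+\eps S$ for an explicit self-adjoint operator $S$. We use $e^{\delta S}$ instead, with a small $\delta$ that is not tied to $\eps$. The exponential preserves locality, and the freedom in $\delta$ lets us treat weak dephasing. The new generator $e^{-\delta S}\cL e^{\delta S}$ turns out to be comparable, as a form, to that of a symmetric exclusion process.

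Several other ingredients have known antecedents. Gaining coercivity from a commutator is the principle of hypocoercivity. The count of nested commutators is standard, see for instance~\cite{ADHH}. Positive local operators on observables that vanish on conserved quantities appear in~\cite{MM}. The sector condition and the corrector are those of Varadhan's method for non-gradient systems~\cite{Va,KLO}, and our compactness lemma is a form of two-scale convergence~\cite{Al}.

The plan is the following. In Section~\ref{sec:change}, we construct the change of variable, prove the coercivity estimate and deduce the bound on the gap. In Section~\ref{sec:mima}, we split the resolvent into a macro and a micro part and prove~\eqref{eq:main}. In Section~\ref{sec:appli}, we iterate the averaging for large $\gamma$ and apply the results to the XXZ model.

\section{A change of variable with volume-independent estimates}\label{sec:change}

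Subsection~\ref{sub:def} contains our assumption and a bound on commutators of local operators. In Subsection~\ref{sub:avg}, we average $\cA$ along the periodic flow $e^{i\theta\Lambda}$ in order to define $S$. In Subsection~\ref{sub:coer}, we return to the dissipative problem. In this section the constants $c,C>0$ depend neither on $L$ nor on $\gamma$.

\subsection{Definitions and assumptions}\label{sub:def}

Let $\tau_y$ be the translation by $y$. We take $H=\sum_y\tau_yh$, where $h$ is a fixed self-adjoint operator acting on finitely many sites. The side $L$ is always large compared with the range of $h$. Let $|\eta\rangle$, $\eta\in\{\pm1\}^{\T_L}$, be the joint eigenvectors of the $Z_x$, and let $\eta^U$ be $\eta$ with the spins of the set $U$ reversed. A \textit{bond} is a pair of nearest neighbours.

\begin{assumption}\label{hyp}
The operator $h$ commutes with $\sum_xZ_x$. For every bond $b=\{x,y\}$ and every $\eta$ with $\eta_x\neq\eta_y$, one has $\langle\eta^b|H|\eta\rangle\neq0$.
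\end{assumption}

This assumption is in force throughout. An operator is \textit{of type $U$} if its only nonzero matrix elements link some $\eta$ to $\eta^U$. We write $H=\sum_ah_a$, where each $h_a$ is either the diagonal part of one translate of $h$, or the whole component of $H$ of one non-empty type. Let $U_a$ be the type of $h_a$. Each $h_a$ is self-adjoint, conserves the magnetization and acts in a cube $B_a\supset U_a$ of bounded side. Distinct terms never share a non-empty type. We set $\cA_a=i[h_a,\cdot\,]$.

Fix $\mu\in(-1,1)$ and the stationary state $\varrho=\bigotimes_x\frac12(1+\mu Z_x)$. Let $\cH_L$ be the space of observables with the inner product $\ip gf=\tr(\varrho\,g^*f)$. Since $h_a$ commutes with $\varrho$, each $\cA_a$ is skew-adjoint. At one site, an orthonormal basis consists of the identity and three \textit{letters}: $\phi=(Z-\mu)/\sqrt{1-\mu^2}$ and the two normalized off-diagonal matrices $\sigma^\pm$. Their tensor products, called \textit{words}, form an orthonormal basis of $\cH_L$. The \textit{weight} $W$ of a word is its number of letters. An observable has weight at most $s$ if it is a combination of words with at most $s$ letters.

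The map $\Lambda_xf=\frac12(f-Z_xfZ_x)$ is the orthogonal projection onto the words with a letter $\sigma^\pm$ at $x$, and $\Lambda=\sum_x\Lambda_x$. Let $E_b$ exchange the two tensor factors of the bond $b$. For an index $j$ that is a site or a bond, we define orthogonal projections $\nabla_j$ and their sum $G$ by
\[
\nabla_x=\Lambda_x,\qquad\nabla_b=\tfrac12(1-E_b),\qquad G=\sum_j\nabla_j .
\]
The operator $G$ commutes with $\Lambda$, and $\Lambda\le G\le(2d+1)W$. For a non-negative operator $Q$ we write $\|f\|_Q^2=\ip f{Qf}$.

For a cube $B$, set $G_B=\sum_{j\subset B}\nabla_j$. On the tensor factors of $B$, its kernel consists of the functions of $\sum_{x\in B}Z_x$. Let $\Pi_B$ be the orthogonal projection onto its range, and let $G_B^{-1}$ be its inverse on that range, extended by zero. Set also $P_B=\prod_{x\in B}(1-\Lambda_x)$. Both $\Lambda$ and $P_B$ commute with $\Pi_B$. For a family of cubes of bounded side and bounded overlap,
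\begin{equation}\label{eq:local}
\sum_B\|\Pi_Bf\|^2\le C\|f\|_G^2,\qquad\sum_B\|(1-P_B)f\|^2\le C\|f\|_\Lambda^2 .
\end{equation}

\begin{definition}
An operator $T=\sum_aT_a$ on $\cH_L$ is admissible if its terms are the translates of finitely many operators independent of $L$, and each $T_a$ acts on the factors of a cube $B_a$ and satisfies $T_a=\Pi_{B_a}T_a\Pi_{B_a}$.
\end{definition}

The last condition says that $T_a$ and $T_a^*$ vanish on $\ker G_{B_a}$. It persists when the cube is enlarged. Hence $\Lambda$ and $\cA$ are admissible, and so are sums, adjoints and commutators of admissible operators, for $L$ large. We write $\ad_ST=[T,S]$.

\begin{lemma}\label{lem:cluster}
Let $S$ and $T$ be admissible. There is a constant $K$ with the following properties. It depends only on $d$, the sides of the cubes, the number of terms per site and their norms.
\begin{enumerate}[(i)]
\item For $n\ge0$ one has $\ad_S^nT=\sum_{j,j'}\nabla_jM^n_{jj'}\nabla_{j'}$, where for every $j$
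\[
\sum_{j'}\big(\|M^n_{jj'}\|+\|M^n_{j'j}\|\big)\le K^{n+1}n!.
\]
The family $M^n$ is translation covariant. For fixed $n$, it has bounded range and does not depend on $L$ when $L$ is large. In particular,
\begin{equation}\label{eq:ad}
|\ip g{(\ad_S^nT)f}|\le K^{n+1}n!\,\|g\|_G\|f\|_G .
\end{equation}
\item If $|\delta|\le1/(2K)$ and $f$ has weight at most $s$, then
\[
\|e^{\delta S}f-f\|\le C_s|\delta|\,\|f\|_G\le C_s'|\delta|\,\|f\| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $\ad_S^nT$ is the sum of the commutators $[\dots[T_{a_0},S_{a_1}],\dots,S_{a_n}]$ in which each cube meets an earlier one. Each commutator is a signed sum of $2^n$ products. In each product, we insert $\Pi_B=\sum_{j\subset B}\nabla_jG_B^{-1}$ to the left of the first factor, $B$ being its cube. We insert the adjoint identity to the right of the last factor. This gives the representation, each product contributing operators of norm at most $C^{n+1}$.

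Fix $j$, and fix one of the $2^n$ orders of the factors. There are at most $C$ choices for the first factor, since its cube contains $j$. There are $n!$ ways to assign to each $l\in\{1,\dots,n\}$ an earlier index whose cube it meets, and each assignment is a tree on $\{0,\dots,n\}$. Exploring the tree from the known factor leaves at most $C^n$ choices for the others. The same count applies at fixed $j'$. This proves (i), and \eqref{eq:ad} follows from Schur's test.

For (ii), let $r\geq1$ bound the number of sites in a cube of $S$, so that $S$ raises the weight by at most $r$. We apply~\eqref{eq:ad} to the operator $S$, with $n=0$ and $g=Sf$. Since $G\le CW$,
\[
\|Sf\|\le C(s+r)^{1/2}\|f\|_G\le C'(s+r)\|f\| .
\]
By iteration, $\|S^nf\|\le(C'r)^{n-1}(s+2)\cdots(s+n)\,\|Sf\|$. Taking $K\ge C'r$, we can sum the exponential series.
\end{proof}

\subsection{Averaging along the periodic flow}\label{sub:avg}

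The flow $e^{i\theta\Lambda}$ is $2\pi$-periodic and preserves $\|\cdot\|$, $\|\cdot\|_\Lambda$ and $\|\cdot\|_G$. An admissible operator therefore has a finite Fourier expansion
\[
e^{i\theta\Lambda}Te^{-i\theta\Lambda}=\sum_{m\in\Z}e^{im\theta}c_m(T),\qquad[\Lambda,c_m(T)]=m\,c_m(T),
\]
whose coefficients are admissible. We set
\begin{equation}\label{eq:homological}
\mathcal I(T)=\sum_{m\neq0}\frac{c_m(T)}m,\qquad\text{so that}\qquad[\Lambda,\mathcal I(T)]=T-c_0(T).
\end{equation}
From now on $S=\mathcal I(\cA)=\sum_aS_a$, with $S_a=\mathcal I(\cA_a)$. Since $c_m(\cA_a)^*=-c_{-m}(\cA_a)$, the operators $S_a$ are self-adjoint. We also define the admissible operator
\[
\cF=\sum_a\cF_a,\qquad\cF_a=\frac1{|U_a|}P_{B_a}\cA_a^*\cA_aP_{B_a},
\]
with $\cF_a=0$ when $U_a=\emptyset$. It is non-negative and commutes with $\Lambda$. On diagonal observables, seen as functions of $\eta$,
\begin{equation}\label{eq:classical}
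\cF f(\eta)=\sum_{U\neq\emptyset}\frac{2\,|\langle\eta^U|H|\eta\rangle|^2}{|U|}\big(f(\eta)-f(\eta^U)\big).
\end{equation}
Thus $-\cF/\gamma$ is the classical Markov generator predicted by adiabatic elimination.

\begin{lemma}\label{lem:avg}
The following estimates hold.
\begin{enumerate}[(i)]
\item $cG\le\Lambda+\cF\le CG$.
\item $|\ip g{c_0(\cA)f}|\le C\|g\|_\Lambda\|f\|_\Lambda$.
\item The operators $R=[\cA,S]+2\cF$ and $R=[c_0(\cA),S]$ both satisfy
\begin{equation}\label{eq:mixed}
|\ip g{Rf}|\le C\big(\|g\|_\Lambda\|f\|_G+\|g\|_G\|f\|_\Lambda\big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The upper bound in (i) is a case of~\eqref{eq:ad}. Given a bond $b$, let $a$ be the term with $U_a=b$. On the factors of $B_a$, the kernel of $(1-P_{B_a})+\cF_a$ consists of diagonal observables that commute with $h_a$. By Assumption~\ref{hyp}, they are invariant under $E_b$. These factors form a space of fixed finite dimension, so $\nabla_b\le C(1-P_{B_a}+\cF_a)$. Summing over $b$ gives the lower bound.

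Let $B\supset B_a$ be a cube. The commutator of $h_a$ with a diagonal observable has type $U_a$, and it vanishes if $U_a=\emptyset$. Hence $\cA_aP_B$ creates letters $\sigma^\pm$ exactly on $U_a$, and
\begin{equation}\label{eq:onP}
c_0(\cA_a)P_B=0,\qquad S_aP_B=|U_a|^{-1}\cA_aP_B ,
\end{equation}
where the last operator is read as zero if $U_a=\emptyset$. Moreover, the operators $\cA_aP_B$ for distinct $a$ have orthogonal ranges. As $c_0(\cA_a)$ is skew-adjoint, it equals $(1-P_{B_a})c_0(\cA_a)(1-P_{B_a})$. Then (ii) follows from~\eqref{eq:local}.

For (iii), only pairs $(a,a')$ whose cubes meet contribute. Let $B$ be a cube of bounded side containing both, with $B=B_a$ if $a=a'$. From~\eqref{eq:onP}, its adjoint and the orthogonality of the ranges,
\[
P_B[\cA_a,S_{a'}]P_B=-2\,\mathbf 1_{a=a'}\,\cF_a,\qquad P_B[c_0(\cA_a),S_{a'}]P_B=0 .
\]
In both cases, $R$ is thus a sum of terms $T-P_BTP_B=(1-P_B)T+P_BT(1-P_B)$, with $T=\Pi_BT\Pi_B$ bounded. The form of such a term is at most
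\[
C\big(\|(1-P_B)g\|\,\|\Pi_Bf\|+\|\Pi_Bg\|\,\|(1-P_B)f\|\big).
\]
We conclude with the Cauchy--Schwarz inequality and~\eqref{eq:local}.
\end{proof}

\subsection{Coercivity of the dissipative problem}\label{sub:coer}

We now conjugate the generator and set
\[
\cL_\delta=e^{-\delta S}\cL\,e^{\delta S},\qquad\cE(g,f)=-\ip g{\cL_\delta f}.
\]

\begin{theorem}\label{thm:coercive}
There are constants $\kappa,c_*,C>0$ such that, for every $\gamma>0$ and $\delta=\kappa\gamma/(1+\gamma^2)$,
\[
\Re\cE(f,f)\ge c_*\delta\,\|f\|_G^2,\qquad|\cE(g,f)|\le C(1+\gamma)\|g\|_G\|f\|_G .
\]
\end{theorem}

\begin{proof}
Set $\cA'=\cA-c_0(\cA)=[\Lambda,S]$. Let $K$ be valid in Lemma~\ref{lem:cluster} for $T=\Lambda,\cA,\cA'$, and take $\kappa\le1/K$, so that $\delta\le1/(2K)$. The expansion $\cL_\delta=\sum_n\frac{\delta^n}{n!}\ad_S^n\cL$ and~\eqref{eq:ad} give the upper bound. The same expansion reads
\[
\cL_\delta=-\gamma\Lambda+(\cA-\gamma\delta\cA')+\delta[\cA,S]
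+\sum_{n\ge2}\frac{\delta^n}{n!}\big(\ad_S^n\cA-\gamma\ad_S^{n-1}\cA'\big).
\]
The second term is skew-adjoint. By~\eqref{eq:ad}, the form of the last sum is at most $C(1+\gamma)\delta^2\|f\|_G^2$. Lemma~\ref{lem:avg}(iii) then gives
\[
\Re\cE(f,f)\ge\gamma\|f\|_\Lambda^2+2\delta\|f\|_\cF^2-C\delta\|f\|_\Lambda\|f\|_G-C(1+\gamma)\delta^2\|f\|_G^2 .
\]
Let $c_*$ be the constant $c$ of Lemma~\ref{lem:avg}(i), so that $\cF\ge c_*G-\Lambda$. By Young's inequality,
\[
\Re\cE(f,f)\ge(\gamma-C'\delta)\|f\|_\Lambda^2+\Big(\frac32c_*-C(1+\gamma)\delta\Big)\delta\|f\|_G^2 .
\]
Since $\delta\le\kappa\gamma$ and $(1+\gamma)\delta\le2\kappa$, it remains to take $\kappa$ small.
\end{proof}

\begin{corollary}\label{cor:gap}
The kernel of $\cL$ consists of the functions of $\sum_xZ_x$. Every nonzero eigenvalue $\lambda$ of $\cL$ satisfies
\[
\Re\lambda\le-\frac{c\,\gamma}{1+\gamma^2}\,\frac1{L^2}.
\]
\end{corollary}

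\begin{proof}
The functions of $\sum_xZ_x$ form $\ker G$. By Theorem~\ref{thm:coercive}, $\cL_\delta$ and its adjoint vanish on this space, and so does $\cL$. On $(\ker\Lambda)^\perp$ one has $G\ge1$. On $\ker\Lambda$, the operator $-G$ generates the symmetric exclusion process with rate $1/2$ per bond. With any nontrivial number of particles, the gap of this process equals that of a single random walk~\cite{CLR}, namely $1-\cos(2\pi/L)$. Hence $G\ge cL^{-2}$ on $(\ker G)^\perp$. Theorem~\ref{thm:coercive} bounds the eigenvalues of $\cL_\delta$ on that space, and $\cL$ is similar to $\cL_\delta$.
\end{proof}

\begin{remark}
The norm of $e^{\delta S}$ may be exponentially large in the volume. This is harmless, since the spectrum is unaffected and we shall only apply $e^{\pm\delta S}$ to observables of bounded weight.
\end{remark}

\section{The micro-macro decomposition at small wave number}\label{sec:mima}

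In this section, $\gamma$ is fixed, $\delta$ is given by Theorem~\ref{thm:coercive}, and constants may depend on $\gamma$ unless otherwise stated. For nonzero $k\in\frac{2\pi}L\Z^d\cap(-\pi,\pi]^d$, we set
\[
\hat\phi_k=L^{-d/2}\sum_xe^{ik\cdot x}\phi_x,\qquad C_L(k,t)=\ip{\hat\phi_k}{e^{t\cL}\hat\phi_k}.
\]
The unit vector $\hat\phi_k$ is an eigenvector of $G$, with eigenvalue $\sum_{l=1}^d(1-\cos k_l)$. The component of an observable along $\hat\phi_k$ is its macro part, and the rest is its micro part. Subsection~\ref{sub:micro} describes the possible limits of the micro part, and Subsection~\ref{sub:limit} proves~\eqref{eq:main}.

Limits are taken along sequences $(L,k)$ with $k\to0$, and the index of the sequence is omitted. Note that $|k|\ge2\pi/L$, so $L\to\infty$.

\subsection{Compactness of the micro part}\label{sub:micro}

Let $\cH_{L,k}$ be the space of $f\in\cH_L$ such that $\tau_yf=e^{-ik\cdot y}f$ for all $y$. For such an $f$ and a word $\alpha$, we write $f[\alpha]=L^{d/2}\ip\alpha f$. Then $f[\tau_y\alpha]=e^{ik\cdot y}f[\alpha]$. Words of diameter less than $L/2$ in the maximum norm can be seen as words on $\Z^d$, and they have $L^d$ distinct translates. Taking one such word in each translation class, we get
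\begin{equation}\label{eq:classes}
\sum_{\text{classes}}|f[\alpha]|^2\le\|f\|^2 .
\end{equation}

Let $\cH_\infty$ be the Hilbert space whose orthonormal basis consists of the finite words on $\Z^d$. Identifying $\T_L$ with a box centred at the origin embeds $\cH_L$ in $\cH_\infty$. Let $J_0$ consist of the site $0$ and the $d$ bonds $\{0,e_l\}$. For $f\in\cH_{L,k}$, we define
\[
\dd f=\big(L^{d/2}\nabla_jf\big)_{j\in J_0}\in\cH_\infty^{d+1},\qquad\text{so that}\qquad\|\dd f\|=\|f\|_G .
\]

The \textit{content} of a word is its number of letters of each kind. Translations and the $\nabla_j$ preserve the subspace of each content. Let $\cV$ be the algebraic span of the finite non-empty words on $\Z^d$ other than the $\phi_x$. For $u\in\cV$, set
\[
\hat u_k=L^{-d/2}\sum_xe^{ik\cdot x}\tau_xu,\qquad\dd u=\Big(\sum_{x\in\Z^d}\nabla_j\tau_xu\Big)_{j\in J_0}.
\]
The last sum has finitely many nonzero terms. As $k\to0$, the norm $\|\hat u_k\|$ stays bounded and $\dd\hat u_k\to\dd u$ in norm. We denote by $\cX$ the closure of $\dd\cV$.

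For $p\in\R^d$, let $\ell_p\in\cH_\infty^{d+1}$ have component $0$ at the site $0$ and $\frac i2p_l(\phi_{e_l}-\phi_0)$ at the bond $\{0,e_l\}$. Then $\ell_p\perp\cX$ and $\|\ell_p\|^2=|p|^2/2$. Moreover, $\dd\hat\phi_k/|k|\to\ell_p$ in norm if $k/|k|\to p$.

\begin{lemma}\label{lem:compact}
Let $w\in\cH_{L,k}$ be orthogonal to $\hat\phi_k$, with $|k|\,\|w\|+\|w\|_G$ bounded as $k\to0$. If $\dd w$ converges weakly to $\xi$, then $\xi\in\cX$.
\end{lemma}

\begin{proof}
It suffices to treat each content separately, so we assume that $w$ has a fixed content, of weight $s$. By assumption, this content is neither empty nor a single letter $\phi$.

We first show that
\begin{equation}\label{eq:pointwise}
|k|\,w[\alpha]\to0\qquad\text{for every fixed word }\alpha .
\end{equation}
If $\alpha$ contains a letter $\sigma^\pm$, this follows from $|w[\alpha]|\le\|w\|_\Lambda$. Otherwise $s\ge2$, and for any $q$ we can choose words $\alpha_1,\dots,\alpha_q$ of this content in distinct translation classes. Each is obtained from $\alpha$ by finitely many exchanges, and one exchange changes $w[\cdot]$ by at most $2\|w\|_G$. Hence $|k|(w[\alpha_l]-w[\alpha])\to0$ for each $l$. By~\eqref{eq:classes}, $\limsup|k|^2|w[\alpha]|^2\le C/q$, and $q$ is arbitrary.

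We now approximate $w$ by an element of $\cV$. For a word $\alpha$ on $\Z^d$, let $\underline x(\alpha)$ be the coordinatewise minimum of its support, and set
\[
\vartheta(\alpha)=e^{-ik\cdot\underline x(\alpha)}\,\big(1-|k|\diam\alpha\big)_+ .
\]
Since $1/|k|\le L/2\pi$, the function $\vartheta(\alpha)w[\alpha]$ is well defined. It is translation invariant and supported on finitely many classes. It is therefore the coefficient function of $\sum_x\tau_xu$ for some $u\in\cV$, which depends on $(L,k)$.

For a bond $b\in J_0$, the coefficient of $\alpha$ in $(\dd u)_b$ is
\[
\vartheta(E_b\alpha)\,\frac{w[\alpha]-w[E_b\alpha]}2+\frac{\vartheta(\alpha)-\vartheta(E_b\alpha)}2\,w[\alpha].
\]
Both terms vanish unless $\alpha$ meets $b$ and $\diam\alpha\le1/|k|+1$, and such words lie in the box. The first term is bounded in $\ell^2$ by $\|w\|_G$. It converges pointwise to $\xi_b$, because $\vartheta\to1$ pointwise. For the second term, an exchange changes $\underline x$ and the diameter by at most $1$, so $|\vartheta(\alpha)-\vartheta(E_b\alpha)|\le2|k|$. Each class contains at most $2s$ words that meet $b$. By~\eqref{eq:classes}, this term is bounded in $\ell^2$ by $\sqrt{2s}\,|k|\,\|w\|$, and by~\eqref{eq:pointwise} it tends to $0$ pointwise.

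The site component of $\dd u$ is that of $\dd w$ multiplied by $\vartheta$. Altogether, $\dd u$ converges weakly to $\xi$, and $\cX$ is weakly closed.
\end{proof}

\begin{lemma}\label{lem:form}
There is a bounded sesquilinear form $\overline\cE$ on $\cH_\infty^{d+1}$ with the following property. If $g,f\in\cH_{L,k}$ and $k\to0$, with $\dd g\to\zeta$ in norm and $\dd f\to\xi$ weakly, then $\cE(g,f)\to\overline\cE(\zeta,\xi)$. Moreover, for every $p\in\R^d$,
\begin{equation}\label{eq:limitcoer}
\Re\overline\cE(\xi,\xi)\ge c_*\delta\|\xi\|^2\qquad\text{for all }\xi\in\C\ell_p+\cX .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cluster}(i), $-\cL_\delta=\sum_n\sum_{j,j'}\nabla_jM^n_{jj'}\nabla_{j'}$, where now $\sum_{j'}\|M^n_{jj'}\|\le C2^{-n}$. Write $j'=j''+y$ with $j''\in J_0$. Then $L^{d/2}\nabla_{j'}f=e^{ik\cdot y}\tau_y(\dd f)_{j''}$, and translation covariance gives
\[
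\cE(g,f)=\sum_n\sum_{j,j''\in J_0}\sum_ye^{ik\cdot y}\big\langle(\dd g)_j,\,M^n_{j,j''+y}\,\tau_y(\dd f)_{j''}\big\rangle .
\]
For fixed $n$ the sum is finite, and the local operators $M^n$ are eventually independent of $L$. Since $\tau_y(\dd f)_{j''}$ converges weakly to $\tau_y\xi_{j''}$, each term converges. The series in $n$ converges uniformly. We define $\overline\cE(\zeta,\xi)$ by the same series on $\Z^d$, with $k=0$ and with $\zeta,\xi$ in place of $\dd g,\dd f$.

For~\eqref{eq:limitcoer}, we may take $|p|=1$ and choose a sequence with $k/|k|\to p$. We apply Theorem~\ref{thm:coercive} to $f=v\hat\phi_k/|k|+\hat u_k$, with $v\in\C$ and $u\in\cV$. We then pass to the limit and conclude by density.
\end{proof}

\subsection{The diffusive limit}\label{sub:limit}

By~\eqref{eq:limitcoer} and the Lax--Milgram theorem, there is a unique $\chi_p\in\cX$ such that
\begin{equation}\label{eq:cell}
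\overline\cE(\zeta,\ell_p+\chi_p)=0\qquad\text{for all }\zeta\in\cX .
\end{equation}
This corrector is linear in $p\in\R^d$. We define the quadratic form
\[
D(p)=\overline\cE(\ell_p,\ell_p+\chi_p)=\overline\cE(\ell_p+\chi_p,\ell_p+\chi_p).
\]
Since $\ell_p\perp\cX$, we have $\Re D(p)\ge c_*\delta|p|^2/2$.

\begin{theorem}\label{thm:diffusion}
Under Assumption~\ref{hyp}, let $d\ge1$, $\mu\in(-1,1)$ and $\gamma>0$. Then $D(p)=p\cdot Dp$ for a real symmetric matrix $D$, and
\[
\lim_{r\to0}\ \sup_L\ \sup_{0<|k|\le r}\ \sup_{t\ge0}\ \big|C_L(k,t)-e^{-t\,k\cdot Dk}\big|=0 .
\]
With constants independent of $\gamma$, one has
\[
\frac{c\,\gamma}{1+\gamma^2}\,|p|^2\le p\cdot Dp\le\frac C\gamma\,|p|^2 .
\]
\end{theorem}

\begin{proof}
It suffices to prove the convergence along sequences with $k\to0$ and $k/|k|\to p$. We first pass to the new variable, then compute the limit of the resolvent, and finally return to the time domain.

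\smallskip\noindent\textit{Change of variable.}
Since $S$ is self-adjoint,
\[
C_L(k,t)=\ip{e^{\delta S}\hat\phi_k}{e^{t\cL_\delta}e^{-\delta S}\hat\phi_k}.
\]
By Theorem~\ref{thm:coercive}, $e^{t\cL_\delta}$ is a contraction. By Lemma~\ref{lem:cluster}(ii), $\|e^{\pm\delta S}\hat\phi_k-\hat\phi_k\|\le C|k|$. Hence
\begin{equation}\label{eq:psi}
\sup_{t\ge0}\big|C_L(k,t/|k|^2)-\psi(t)\big|\le C|k|,\qquad\psi(t):=\ip{\hat\phi_k}{e^{t\cL_\delta/|k|^2}\hat\phi_k}.
\end{equation}

\smallskip\noindent\textit{Limit of the resolvent.}
Fix $z>0$, and let $f\in\cH_{L,k}$ solve
\begin{equation}\label{eq:resolvent}
(z|k|^2-\cL_\delta)f=|k|\,\hat\phi_k .
\end{equation}
Testing with $f$ gives $z|k|^2\|f\|^2+c_*\delta\|f\|_G^2\le|k|\,\|f\|$, so $|k|\,\|f\|+\|f\|_G$ is bounded. We write the micro-macro decomposition
\[
f=\frac v{|k|}\,\hat\phi_k+w,\qquad w\perp\hat\phi_k,\qquad v=\int_0^\infty e^{-zt}\psi(t)\,dt .
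\]
Since $\hat\phi_k$ is an eigenvector of $G$, the micro part $w$ obeys the same bounds as $f$. Along a subsequence, $v\to v_\infty$ and $\dd w\to\xi$ weakly. By Lemma~\ref{lem:compact}, $\xi\in\cX$.

We test~\eqref{eq:resolvent} with $\hat u_k$, where $u\in\cV$. Since $\hat u_k\perp\hat\phi_k$ and $|k|^2\|f\|\to0$, Lemma~\ref{lem:form} gives $\overline\cE(\dd u,v_\infty\ell_p+\xi)=0$. By uniqueness in~\eqref{eq:cell}, $\xi=v_\infty\chi_p$. We then test~\eqref{eq:resolvent} with $\hat\phi_k/|k|$ and obtain
\[
zv+\cE(\hat\phi_k/|k|,f)=1 .
\]
In the limit, $(z+D(p))v_\infty=1$. The whole sequence therefore satisfies
\begin{equation}\label{eq:laplace}
\int_0^\infty e^{-zt}\psi(t)\,dt\longrightarrow\frac1{z+D(p)}\qquad\text{for every }z>0 .
\end{equation}

\smallskip\noindent\textit{Return to the time domain.}
By Theorem~\ref{thm:coercive}, the numerical range of $-\cL_\delta$ lies in a sector $|\arg\lambda|\le\beta<\pi/2$ independent of $L$. Thus $e^{t\cL_\delta}$ is a contraction for $|\arg t|\le\pi/2-\beta$. Cauchy's estimate gives $\|\cL_\delta e^{t\cL_\delta}\|\le C/t$ for $t>0$, and coercivity yields
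\[
\|e^{t\cL_\delta/|k|^2}\hat\phi_k\|_G\le C|k|\,t^{-1/2}.
\]
For every $g$, we have $|\ip{\hat\phi_k}g|\le C|k|^{-1}\|g\|_G$ and $|\cE(\hat\phi_k,g)|\le C|k|\,\|g\|_G$. It follows that
\[
|\psi(t)|\le\min(1,Ct^{-1/2}),\qquad|\psi'(t)|\le Ct^{-1/2}.
\]
By the Arzel\`a--Ascoli theorem, the functions $\psi$ are relatively compact for uniform convergence on $[0,\infty)$. By~\eqref{eq:laplace}, their only limit point is $e^{-tD(p)}$. Since $\Re D(p)>0$, the functions $e^{-tD(k/|k|)}$ converge uniformly to the same limit. With~\eqref{eq:psi}, this proves the convergence.

\smallskip\noindent\textit{Properties of $D$.}
The generator $\cL$ commutes with $f\mapsto f^*$, and $\hat\phi_k$ commutes with $\varrho$. Hence $\overline{C_L(k,t)}=C_L(-k,t)$, and $\overline{D(p)}=D(-p)=D(p)$. The form $D$ is thus real, and its lower bound was noted above.

For the upper bound, let $g=|k|^2(z|k|^2-\cL)^{-1}\hat\phi_k$ and $\nu=\ip{\hat\phi_k}g$. By~\eqref{eq:psi} and~\eqref{eq:laplace}, $\nu\to1/(z+D(p))$. Testing the equation for $g$ with $g$, and then with $\hat\phi_k$, gives
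\[
\gamma\|g\|_\Lambda^2\le|k|^2\big(\Re\nu-z|\nu|^2\big),\qquad
|k|^2|1-z\nu|=|\ip{\cA\hat\phi_k}g|\le\|\hat\phi_k\|_\cF\|g\|_\Lambda .
\]
The last inequality holds because the vectors $\cA_a\hat\phi_k$ are orthogonal and satisfy $\Lambda\cA_a\hat\phi_k=|U_a|\cA_a\hat\phi_k$. Combining the two bounds and passing to the limit, we find
\begin{equation}\label{eq:upper}
D(p)\le\frac1\gamma\liminf\frac{\|\hat\phi_k\|_\cF^2}{|k|^2}.
\end{equation}
By Lemma~\ref{lem:avg}(i), the right-hand side is at most $C/\gamma$.
\end{proof}

\begin{remark}
The result extends to the infinite lattice. By the Lieb--Robinson bound for Lindblad dynamics~\cite{NVZ}, at fixed $t$ the correlations $\ip{\phi_x}{e^{t\cL}\phi_0}$ converge as $L\to\infty$ and decay exponentially in $x$, uniformly in $L$. So $C_L(k_L,t)\to C_\infty(k,t)$ when $k_L\to k$. The uniformity in Theorem~\ref{thm:diffusion} then gives $C_\infty(k/\sqrt t,t)\to e^{-k\cdot Dk}$ as $t\to\infty$.
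\end{remark}

\section{Application to strong dephasing and to the XXZ model}\label{sec:appli}

When $\eps=1/\gamma$ is small, the averaging of Subsection~\ref{sub:avg} can be iterated. Subsection~\ref{sub:elim} does this and obtains a many-body version of the decomposition of~\cite{CLT}. Subsection~\ref{sub:xxz} draws the consequences for~\eqref{eq:xxz}. Constants are again independent of $\gamma$.

\subsection{Adiabatic elimination at every order}\label{sub:elim}

Fix $n\ge1$. We look for a change of variable of the form
\[
\Omega=\exp\Big(\sum_{m=1}^{n+1}\eps^mS^{(m)}\Big).
\]
For $1\le m\le n+1$, the coefficient of $\eps^m$ in $\Omega^{-1}(-\Lambda+\eps\cA)\Omega$ is $-[\Lambda,S^{(m)}]+T^{(m)}$. Here $T^{(1)}=\cA$, and for $m\geq2$ the operator $T^{(m)}$ is a combination of commutators of $\Lambda,\cA,S^{(1)},\dots,S^{(m-1)}$. We define recursively the admissible operators $S^{(m)}=\mathcal I(T^{(m)})$. By~\eqref{eq:homological}, the coefficient is then $c_0(T^{(m)})$. The effective generator is
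\[
\cL^{[n]}=-\gamma\Lambda+\sum_{m=1}^{n+1}\eps^{m-1}c_0(T^{(m)}).
\]
It has finite range and commutes with $\Lambda$. In particular, it preserves the diagonal observables.

\begin{theorem}\label{thm:elimination}
For every $n\ge1$ there are $\eps_n>0$ and $L_n$ such that the following holds for $\eps\le\eps_n$ and $L\ge L_n$. For all $t\ge0$ and all observables $f,g$ of weight at most $s$,
\begin{equation}\label{eq:elim}
\big|\ip g{e^{t\cL}f}-\ip g{\Omega\,e^{t\cL^{[n]}}\Omega^{-1}f}\big|\le C_{n,s}\,\eps^n\|g\|\,\|f\| .
\end{equation}
If moreover $f$ is diagonal, then with $\cF$ given by~\eqref{eq:classical},
\begin{equation}\label{eq:elim1}
\big|\ip g{e^{t\cL}f}-\ip g{e^{-\eps t\cF}f}\big|\le C_{n,s}\,\eps\,\|g\|\,\|f\| .
\end{equation}
\end{theorem}

\begin{proof}
Set $\cM=\gamma\Lambda+\eps\cF$. For $\eps\le1$, Lemma~\ref{lem:avg}(i) gives
\[
\|f\|_\Lambda^2\le\eps\|f\|_\cM^2,\qquad\eps\|f\|_G^2\le C\|f\|_\cM^2 .
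\]
We say that an operator $R$ has \textit{size} $\epsilon_0$ if $|\ip g{Rf}|\le\epsilon_0\|g\|_\cM\|f\|_\cM$ for all $f,g$.

For complex $|\eps|\le1$, the exponent of $\Omega$ is $\eps$ times an admissible operator to which Lemma~\ref{lem:cluster} applies with a fixed $K$. The entire function
\[
\eps\mapsto\ip g{\Omega^{-1}(-\Lambda+\eps\cA)\Omega f}
\]
is therefore bounded by $C\|g\|_G\|f\|_G$ on a disc independent of $L$. By Cauchy's estimates, its Taylor remainder after order $n+1$ is at most $C|\eps|^{n+2}\|g\|_G\|f\|_G$ on a smaller disc. Dividing by $\eps>0$, we find that $\Omega^{-1}\cL\Omega-\cL^{[n]}$ has size $C\eps^n$.

Next, $\cL^{[n]}+\cM$ has size $C\eps$. Indeed, $c_0(T^{(1)})=c_0(\cA)$ has size $C\eps$ by Lemma~\ref{lem:avg}(ii). A direct computation gives $T^{(2)}=\frac12[\cA+c_0(\cA),S]$. By Lemma~\ref{lem:avg}(iii), $T^{(2)}+\cF$ satisfies~\eqref{eq:mixed}, and so does its average $c_0(T^{(2)})+\cF$. After multiplication by $\eps$, this operator has size $C\eps$. The forms of the remaining terms are at most $C\eps^2\|g\|_G\|f\|_G$, so they also have size $C\eps$.

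It remains to compare semigroups. Suppose that $\mathcal K+\cM$ has size $1/2$ and that $R$ has size $\epsilon_0\le1/2$. For complex $|\zeta|\le1/(2\epsilon_0)$, the real part of $\mathcal K+\zeta R$ is non-positive, so $\|e^{t(\mathcal K+\zeta R)}\|\le1$. The Schwarz lemma in the variable $\zeta$ gives
\[
\|e^{t(\mathcal K+R)}-e^{t\mathcal K}\|\le4\epsilon_0\qquad\text{for all }t\ge0 .
\]
We apply this with $\mathcal K+R=\Omega^{-1}\cL\Omega$, first for $\mathcal K=\cL^{[n]}$ and then for $\mathcal K=-\cM$. By Lemma~\ref{lem:cluster}(ii), $\Omega^*g$ and $\Omega^{-1}f$ differ from $g$ and $f$ by at most $C\eps\|g\|$ and $C\eps\|f\|$. Since
\[
\ip g{e^{t\cL}f}=\ip{\Omega^*g}{e^{t\,\Omega^{-1}\cL\Omega}\,\Omega^{-1}f},
\]
the first choice gives~\eqref{eq:elim}. The second gives~\eqref{eq:elim1}, because $e^{-t\cM}f=e^{-\eps t\cF}f$ for diagonal $f$.
\end{proof}

\begin{remark}
The estimate~\eqref{eq:elim} holds from $t=0$ and so includes the initial layer. This layer is carried by the restriction of $\cL^{[n]}$ to $(\ker\Lambda)^\perp$, whose semigroup decays at least like $e^{-t/(2\eps)}$.
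\end{remark}

\subsection{The XXZ model}\label{sub:xxz}

Let $H$ be given by~\eqref{eq:xxz}, with $J\neq0$ and any $\Delta\in\R$. We allow in addition any translation-invariant finite-range interaction that is diagonal in the basis $|\eta\rangle$, such as a coupling $Z_xZ_y$ between second neighbours. The exchange amplitude is $2J$, so Assumption~\ref{hyp} holds.

\begin{proposition}
For this model, the conclusion of Theorem~\ref{thm:diffusion} holds in every dimension, at every magnetization $\mu\in(-1,1)$ and for every $\gamma>0$. For unit vectors $p$,
\[
\frac{c\,\gamma}{1+\gamma^2}\le p\cdot Dp\le\frac{4J^2}\gamma,
\qquad\text{and}\qquad
p\cdot Dp=\frac{4J^2}\gamma+O(\gamma^{-2})\quad\text{as }\gamma\to\infty .
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:classical}, $-\cF$ acts on diagonal observables as the symmetric exclusion process with rate $4J^2$ per bond. Thus $\cF\hat\phi_k=8J^2\sum_l(1-\cos k_l)\hat\phi_k$, and the upper bound follows from~\eqref{eq:upper}. We then use~\eqref{eq:elim1} with $f=g=\hat\phi_k$ and $t=\gamma/(4J^2|k|^2)$. Letting $k\to0$ with $k/|k|\to p$, we obtain
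\[
\big|e^{-\gamma\,p\cdot Dp/(4J^2)}-e^{-1}\big|\le C/\gamma ,
\]
which gives the expansion.
\end{proof}

The upper bound is the value known for the chain without interaction~\cite{Z1}. Diagonal interactions therefore cannot increase the diffusion coefficient, and they cannot make it vanish.

Our results concern two-point functions in the stationary states, that is, linear response. They do not give the nonlinear hydrodynamic equation far from equilibrium, nor a rate in~\eqref{eq:main}. Theorem~\ref{thm:diffusion} shows that the longest waves relax on the time scale $L^2$, but we do not prove an upper bound on the gap to match Corollary~\ref{cor:gap}. Finally, the estimates degenerate as $\gamma\to0$ and say nothing about the isolated system.

\begin{thebibliography}{ADHH17}\small

\bibitem[ADHH17]{ADHH} D.~Abanin, W.~De Roeck, W.~W.~Ho and F.~Huveneers. A rigorous theory of many-body prethermalization for periodically driven and closed quantum systems. \textit{Comm. Math. Phys.} 354 (2017), 809--827.

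\bibitem[All92]{Al} G.~Allaire. Homogenization and two-scale convergence. \textit{SIAM J. Math. Anal.} 23 (1992), 1482--1518.

\bibitem[AD25]{AD} D.~Ampelogiannis and B.~Doyon. Rigorous bound on hydrodynamic diffusion for chaotic open spin chains. Preprint, 2025.

\bibitem[BH+21]{BHK} B.~Bertini, F.~Heidrich-Meisner, C.~Karrasch, T.~Prosen, R.~Steinigeweg and M.~\v{Z}nidari\v{c}. Finite-temperature transport in one-dimensional quantum lattice models. \textit{Rev. Mod. Phys.} 93 (2021), 025003.

\bibitem[BF+21]{BFN} D.~Burgarth, P.~Facchi, H.~Nakazato, S.~Pascazio and K.~Yuasa. Eternal adiabaticity in quantum evolution. \textit{Phys. Rev. A} 103 (2021), 032214.

\bibitem[CB13]{CB} Z.~Cai and T.~Barthel. Algebraic versus exponential decoherence in dissipative many-particle systems. \textit{Phys. Rev. Lett.} 111 (2013), 150403.

\bibitem[CLR10]{CLR} P.~Caputo, T.~M.~Liggett and T.~Richthammer. Proof of Aldous' spectral gap conjecture. \textit{J. Amer. Math. Soc.} 23 (2010), 831--851.

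\bibitem[CLT20]{CLT} P.~Chartier, M.~Lemou and L.~Tr\'emant. Uniformly accurate numerical schemes for a class of dissipative systems. arXiv:2005.12540.

\bibitem[DMS15]{DMS} J.~Dolbeault, C.~Mouhot and C.~Schmeiser. Hypocoercivity for linear kinetic equations conserving mass. \textit{Trans. Amer. Math. Soc.} 367 (2015), 3807--3828.

\bibitem[EG05]{EG} M.~Esposito and P.~Gaspard. Exactly solvable model of quantum diffusion. \textit{J. Stat. Phys.} 121 (2005), 463--496.

\bibitem[FLT25]{FLT} D.~Fang, J.~Lu and Y.~Tong. Mixing time of open quantum systems via hypocoercivity. \textit{Phys. Rev. Lett.} 134 (2025), 140405.

\bibitem[FS16]{FS} J.~Fr\"ohlich and J.~Schenker. Quantum Brownian motion induced by thermal noise in the presence of disorder. \textit{J. Math. Phys.} 57 (2016), 023305.

\bibitem[Kes12]{K} E.~M.~Kessler. Generalized Schrieffer--Wolff formalism for dissipative systems. \textit{Phys. Rev. A} 86 (2012), 012126.

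\bibitem[KLO12]{KLO} T.~Komorowski, C.~Landim and S.~Olla. \textit{Fluctuations in Markov Processes}. Springer, 2012.

\bibitem[KHN26]{KHN} M.~Kunimi, T.~Haga and M.~Nakagawa. Correspondence between asymptotic quantum many-body scars in closed systems and diffusive Nambu--Goldstone modes in open systems. arXiv:2610.09662.

\bibitem[LS26]{LS} L.~Lenke and K.~P.~Schmidt. Effective quasiparticle conserving Lindbladians in the thermodynamic limit. arXiv:2609.02725.

\bibitem[LG13]{LG} I.~Lesanovsky and J.~P.~Garrahan. Kinetic constraints, hierarchical relaxation, and onset of glassiness in strongly interacting and dissipative Rydberg gases. \textit{Phys. Rev. Lett.} 111 (2013), 215305.

\bibitem[MEP16]{MEP} M.~V.~Medvedyeva, F.~H.~L.~Essler and T.~Prosen. Exact Bethe ansatz spectrum of a tight-binding chain with dephasing noise. \textit{Phys. Rev. Lett.} 117 (2016), 137202.

\bibitem[MM24]{MM} S.~Moudgalya and O.~I.~Motrunich. Symmetries as ground states of local superoperators: hydrodynamic implications. \textit{PRX Quantum} 5 (2024), 040330.

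\bibitem[NVZ11]{NVZ} B.~Nachtergaele, A.~Vershynina and V.~A.~Zagrebnov. Lieb--Robinson bounds and existence of the thermodynamic limit for a class of irreversible quantum dynamics. \textit{Contemp. Math.} 552 (2011), 161--175.

\bibitem[Var93]{Va} S.~R.~S.~Varadhan. Nonlinear diffusion limit for a system with nearest neighbor interactions II. \textit{Pitman Res. Notes Math.} 283 (1993), 75--128.

\bibitem[Vil09]{Vi} C.~Villani. Hypocoercivity. \textit{Mem. Amer. Math. Soc.} 202 (2009), no.~950.

\bibitem[\v{Z}ni10a]{Z1} M.~\v{Z}nidari\v{c}. Exact solution for a diffusive nonequilibrium steady state of an open quantum chain. \textit{J. Stat. Mech.} (2010), L05002.

\bibitem[\v{Z}ni10b]{Z2} M.~\v{Z}nidari\v{c}. Dephasing-induced diffusive transport in the anisotropic Heisenberg model. \textit{New J. Phys.} 12 (2010), 043001.

\bibitem[\v{Z}ni15]{Z3} M.~\v{Z}nidari\v{c}. Relaxation times of dissipative many-body quantum systems. \textit{Phys. Rev. E} 92 (2015), 042143.

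\end{thebibliography}

\end{document}
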